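\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Prob}[1]{\mathbb P\left[#1\right]}
\newcommand{\Expect}[1]{\mathbb E\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title[A problem of Erd\H os on nearly disjoint graphs]{A problem of Erd\H os: Coloring nearly disjoint graphs of bounded chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graphs are \textit{nearly disjoint} if no two of them share more than one vertex. Let $f(m,n)$ be the largest chromatic number of a union of $m$ nearly disjoint $n$-colorable graphs. This function arises from a variant of the Erd\H os--Faber--Lov\'asz conjecture posed by Erd\H os in 1981. Kelly, K\"uhn, and Osthus asked for the limit of $f(n,n-1)/n$, and we prove that it is $3/2$. More generally, $f(m,n)=\max\{m,n+m/2\}+o(m)$ for all $n\geq\sqrt m$. For $1\ll n\ll\sqrt m$, we prove that $f(m,n)$ is asymptotic to $m\cdot\max_{k\geq2}\frac{k-\beta}{k(k-1)}$, where $\beta=\log m/\log n$. We also find the order of magnitude of $f(m,n)$ for all $m$ and $n$. In particular, $f(m,2)=\Theta(m/\log m)$.
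\end{abstract}

\maketitle

\section{Introduction}

The \textit{chromatic number} $\chi(G)$ of a graph $G$ is the least number of independent sets that cover $V(G)$. We call $G_1,\dots,G_m$ \textit{nearly disjoint} if no two of these graphs share more than one vertex. A hypergraph is \textit{linear} if no two of its edges share more than one vertex, and its \textit{chromatic index} $\chi'$ is the least number of matchings that cover its edges. All logarithms are natural.

In this paper, we study how large the chromatic number of a nearly disjoint union can be in terms of the chromatic numbers of its members. We determine the order of magnitude in all cases (see Theorem~\ref{thm:order}), and the asymptotic value outside two boundary ranges (see Theorems~\ref{thm:large} and~\ref{thm:small}).

\subsection{The problem of Erd\H os}

According to the Erd\H os--Faber--Lov\'asz conjecture, $m$ colors suffice for a nearly disjoint union of $m$ copies of $K_m$. Kahn~\cite{K92} proved that $m+o(m)$ colors suffice, and Kang, Kelly, K\"uhn, Methuku, and Osthus~\cite{KKKMO} proved the conjecture for large $m$. In 1981, Erd\H os~\cite[p.~26]{E81} suggested replacing the complete graphs with arbitrary graphs of chromatic number $n$, and he asked how many of them are needed to force a larger chromatic number. Let
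\[
 f(m,n)\coloneqq\max\Big\{\chi\Big(\bigcup_{i=1}^mG_i\Big): G_1,\dots,G_m\text{ are nearly disjoint and }\chi(G_i)\leq n\text{ for all }i\Big\}.
\]

Kelly, K\"uhn, and Osthus~\cite{KKO} observed that three graphs suffice for the literal question, and they posed the problem of estimating $f(m,n)$ as its likely intended form. They proved that $f(m,n)\leq m+n-2$ when $m+n$ is large. They also presented a construction of Postle with $f(m,n)\geq n+m/6$ when $3\mid m$ and $n\geq m-1$. They asked in particular for $\lim_{n\to\infty}f(n,n-1)/n$, which these results place in $[7/6,2]$ if it exists. We are not aware of any later improvement. Our first theorem answers their question.

\begin{theorem}\label{thm:large}
For every $\eps>0$, the following holds for all sufficiently large $m$. If $n\geq\sqrt m$, then
\[
 \big|f(m,n)-\max\{m,\ n+m/2\}\big|\leq\eps m.
\]
In particular, $f(n,n-1)/n\to3/2$ as $n\to\infty$.
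\end{theorem}

Thus Kahn's bound of $m+o(m)$ holds for arbitrary $n$-colorable graphs if and only if $n\leq m/2+o(m)$.

\subsection{Graphs of small chromatic number}

The term $m$ in Theorem~\ref{thm:large} comes from projective planes. Below $n=\sqrt m$ this obstruction disappears and the answer takes a different form. For real $\beta\geq1$, let
\[
 g(\beta)\coloneqq\max_{k\in\mathbb N,\ k\geq2}\frac{k-\beta}{k(k-1)}.
\]
The maximum is attained at $k=\lfloor2\beta\rfloor$. The function $g$ is continuous, $g(j)=1/(4j-2)$ for $j\in\mathbb N$, and $g(\beta)=(1+o(1))/(4\beta)$ as $\beta\to\infty$.

\begin{theorem}\label{thm:small}
For every $\eps>0$, there exists $C$ such that the following holds. If $C\leq n\leq\sqrt m/C$ and $\beta\coloneqq\log m/\log n$, then
\[
 (1-\eps)g(\beta)m\leq f(m,n)\leq(1+\eps)g(\beta)m.
\]
\end{theorem}

For example, $f(m,n)$ is asymptotic to $m/10$ when $n=\lfloor m^{1/3}\rfloor$, and it rises from about $m/6$ to about $m$ as $n$ passes through the order of $\sqrt m$. Our last theorem also covers bounded $n$.

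\begin{theorem}\label{thm:order}
For $2\leq n\leq m$, we have $f(m,n)=\Theta(m\log n/\log m)$, with absolute implied constants.
\end{theorem}

We do not determine the leading constant when $n$ is bounded, or when $n/\sqrt m$ tends to a constant in $(0,1)$. It would be interesting to settle these two cases. The main theorem of~\cite{KKO} assumes a bound on the maximum degrees of the graphs and is a special case of a conjecture of Vu. We do not address that conjecture here.

\subsection{Methods}

We translate the problem into one about edge-coloring a linear hypergraph in which certain intersecting edges may share a color. We then merge such edges and apply the Pippenger--Spencer theorem~\cite{PS89}, in the form given by Kahn~\cite{K96}.

For Theorem~\ref{thm:large}, we merge edges of size two into stars. The merged hypergraph can have codegrees of the same order as its degrees, so the Pippenger--Spencer theorem does not apply to it. General bounds for large codegrees, such as the Alon--Kim conjecture (recently proved by Qiao, Lu, and Song~\cite{QLS}), lose a constant factor. We therefore choose the stars by a random auction, which at the same time provides a way to pack them. The auction was suggested by the load threshold $1/2$ for the cuckoo hashing of Pagh and Rodler~\cite{PR04}. The idea of treating pairs of large codegree separately before a nibble appears in work of Kahn and Kayll~\cite{KK97}.

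For Theorem~\ref{thm:small}, we merge edges into rooted hypertrees, modeled on the balanced rooted trees of Bukh and Conlon~\cite{BC18}. When $n=m^{o(1)}$ the relevant edges have unbounded size, and we adapt the martingale rounding that Blikstad, Svensson, Vintan, and Wajc~\cite{BSVW} used for online edge-coloring of graphs.

\subsection{Outline of the paper}

In Section~\ref{sec:main}, we derive the three theorems from four lemmas. Section~\ref{sec:tools} contains probabilistic tools. Sections~\ref{sec:stars}--\ref{sec:growing} prove the three lemmas that give upper bounds, and Section~\ref{sec:lower} contains the constructions.

\section{Proof of Theorems~\ref{thm:large}--\ref{thm:order}}\label{sec:main}

An \textit{$(m,n)$-system} is a linear hypergraph $\cH$ on $[m]$, with all edges of size at least two, together with a \textit{label} $\ell(v,e)\in[n]$ for every edge $e$ and every $v\in e$. We call the elements of $[m]$ \textit{points}. By linearity, every point $v$ satisfies
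\begin{equation}\label{eq:linear}
 \sum_{e\ni v}(|e|-1)\leq m-1.
\end{equation}
The labels at $v$ partition the edges containing $v$ into nonempty \textit{classes}, and $n_v$ denotes the number of these classes. A set of edges is \textit{consistent} if any two of its edges that share a point have the same label there. Let $h(\cH)$ be the least number of consistent sets that cover the edges of $\cH$.

In an edge-coloring, a point \textit{sees} the colors of the edges containing it. Let $q(\cH)$ be the least $q$ for which the edges can be colored from $[q]$ so that the edges of each color form a consistent set and every point $v$ sees at most $q-n+n_v$ colors. Clearly,
\begin{equation}\label{eq:hq}
 h(\cH)\leq q(\cH)\leq h(\cH)+n.
\end{equation}

\begin{proposition}\label{prop:dual}
The maximum of $q(\cH)$ over all $(m,n)$-systems is $f(m,n)$.
\end{proposition}
\begin{proof}
Let $G_1,\dots,G_m$ be nearly disjoint, with proper colorings $\phi_v:V(G_v)\to[n]$. For each vertex $x$ in at least two of the graphs, form the edge $e_x\coloneqq\{v:x\in V(G_v)\}$ with labels $\ell(v,e_x)\coloneqq\phi_v(x)$. This gives an $(m,n)$-system $\cH$. Take a coloring attaining $q(\cH)$, and give $x$ the color of $e_x$. At each point $v$, associate with each label in use the color of one edge in its class. Associate with the other $n-n_v$ labels distinct colors that $v$ does not see. Give each remaining vertex $x$ of $G_v$ the color associated with $\phi_v(x)$. Vertices of $G_v$ with equal colors now have equal values of $\phi_v$, so the coloring is proper.

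Conversely, given $\cH$, let $G_v$ be the complete $n$-partite graph whose $a$th part consists of the edges with label $a$ at $v$ and one new vertex $(v,a)$. These graphs are nearly disjoint. In a proper $q$-coloring of their union, the edges of $\cH$ of each color form a consistent set. Moreover, the $n-n_v$ parts of $G_v$ containing no edge of $\cH$ use distinct colors that $v$ does not see. Hence $q\geq q(\cH)$.
\end{proof}

An edge $e$ \textit{agrees} with a map $\psi:[m]\to[n]$ if $\ell(v,e)=\psi(v)$ for all $v\in e$. A set of edges is consistent if and only if all its edges agree with a single map. An edge of size at most $j$ agrees with a uniformly random map with probability at least $n^{-j}$, and there are at most $m^2$ edges. Therefore
\begin{equation}\label{eq:tiny}
 \text{the edges of size at most $j$ can be covered by $\lceil3n^j\log m\rceil$ consistent sets.}
\end{equation}

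The following lemma is the main step towards Theorem~\ref{thm:large}. A \textit{$k$-edge} is an edge of size $k$.

\begin{lemma}\label{lem:stars}
For every $K,t\in\mathbb N$ and $\eps>0$, the following holds for all sufficiently large $m$. Let $\cH$ be a linear hypergraph on $[m]$ with edge sizes in $[2,K]$. Suppose that, at each point $v$, the $2$-edges containing $v$ are partitioned into $b_v$ \textup{bundles} of size at most $t$. Then the edges can be colored with at most $(1+\eps)m$ colors so that
\begin{enumerate}[(i)]
\item two edges of the same color that share a point $v$ lie in the same bundle at $v$, and
\item every point $v$ sees at most $b_v+(1/2+\eps)m$ colors.
\end{enumerate}
\end{lemma}

In the next three lemmas, $n$ is a function of $m$ and $m\to\infty$.

\begin{lemma}\label{lem:trees}
Fix $K\in\mathbb N$ and a non-integer $\beta>1$. Suppose that $n\geq\log^4m$, $n^2=o(m)$, and $n^\beta=o(m)$. Then every $(m,n)$-system $\cH$ with edges of size at most $K$ satisfies $h(\cH)\leq(g(\beta)+o(1))m$.
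\end{lemma}

\begin{lemma}\label{lem:growing}~
\begin{enumerate}[(i)]
\item\label{grow:proper} If $k\geq2$, then every linear hypergraph on $[m]$ with edge sizes in $[k,m^{1/20}]$ has chromatic index $O(m/k+m/\log m)$, with an absolute implied constant.
\item\label{grow:roots} Fix $0<\eps<1/10$. Suppose that $n\to\infty$ and $\beta\coloneqq\log m/\log n\to\infty$. For large $m$, every $(m,n)$-system $\cH$ with edges of size at most $\beta/\eps$ satisfies $h(\cH)\leq(1+6\eps)m/(4\beta)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:lower}~
\begin{enumerate}[(i)]
\item\label{low:large} If $n\geq\sqrt m$, then $f(m,n)\geq\max\{m,n+m/2\}-o(m)$.
\item\label{low:small} If $2\leq n\leq\sqrt m$, then $f(m,n)\geq(1-o(1))g(\log m/\log n)m$.
\end{enumerate}
\end{lemma}

We also use a stability result that accompanies the proof of the Erd\H os--Faber--Lov\'asz conjecture.

\begin{theorem}[Kang, Kelly, K\"uhn, Methuku, and Osthus~\cite{KKKMO}]\label{thm:stability}
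For every $\eps>0$, there exists $\eta>0$ such that the following holds for all sufficiently large $m$. If a linear hypergraph on $m$ vertices has maximum degree at most $\eta m$ and no edge $e$ with $\eta\sqrt m<|e|<\sqrt m/\eta$, then its chromatic index is at most $\eps m$.
\end{theorem}

Given $\eps$, take this $\eta$ and let $K\coloneqq\lceil1/\eta\rceil$. Call an edge $e$ \textit{small} if $|e|\leq K$, \textit{critical} if $\eta\sqrt m<|e|<\sqrt m/\eta$, and \textit{ordinary} otherwise. By~\eqref{eq:linear} and Theorem~\ref{thm:stability}, the ordinary edges can be covered by at most $\eps m$ matchings.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
The lower bound is Lemma~\ref{lem:lower}\ref{low:large}. For the upper bound, let $\cH$ be an $(m,n)$-system and let $t\coloneqq\lceil1/\eps\rceil$. Split the $2$-edges of each class into bundles of size $t$ and at most one smaller bundle, so that $b_v\leq n_v+\eps m$. Color the small edges by Lemma~\ref{lem:stars}, using $N\coloneqq\lfloor(1+\eps)m\rfloor$ colors.

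By~\eqref{eq:linear}, a critical edge of size $k$ meets at most $km/(k-1)<N$ edges of size at least $k$. So the critical edges can be properly colored with the same $N$ colors, greedily in order of decreasing size. Apply a uniformly random permutation to these colors on the critical edges. A small edge \textit{clashes} if it meets a critical edge of its own color. Each point lies in $O(\sqrt m)$ critical edges, so the expected number of clashing edges at a point is $O(\sqrt m)$. A transposition changes this number by at most $2t$. By the bounded differences inequality for permutations (see Section~\ref{sec:tools}), some permutation leaves at most $m^{2/3}$ clashing edges at every point.

Recolor the clashing edges properly with $o(m)$ new colors, and color the ordinary edges properly with at most $\eps m$ new colors. The edges of each color now form a consistent set. We have used at most $(1+3\eps)m$ colors, and each point $v$ sees at most $n_v+(1/2+4\eps)m$ of them. Hence $q(\cH)\leq\max\{m,n+m/2\}+5\eps m$. Since $\eps$ is arbitrary, Proposition~\ref{prop:dual} completes the proof.
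\end{proof}

For the other two theorems, note that a random choice gives a set of $O(m^{19/20}\log m)$ points meeting every edge of size greater than $m^{1/20}$. The classes at these points are consistent sets. Together with Lemma~\ref{lem:growing}\ref{grow:proper}, this shows that if $n\leq m^{1/40}$ and $k\geq2$, then
\begin{equation}\label{eq:big}
 \text{the edges of size at least $k$ can be covered by $O(m/k+m/\log m)$ consistent sets.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
The lower bound is Lemma~\ref{lem:lower}\ref{low:small}. By Proposition~\ref{prop:dual} and~\eqref{eq:hq}, it suffices to prove $h(\cH)\leq(1+o(1))g(\beta)m$ along every sequence of systems with $n\to\infty$ and $n=o(\sqrt m)$. Passing to a subsequence, we may assume that $\beta\to\beta_0\in[2,\infty]$. Fix $0<\eps<1/10$.

Suppose that $\beta_0=\infty$. Since $\beta=o(\log m)$, Lemma~\ref{lem:growing}\ref{grow:roots} and~\eqref{eq:big} with $k=\beta/\eps$ give $h(\cH)\leq(1+O(\eps))m/(4\beta)$, as required.

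Now suppose that $\beta_0<\infty$. By Lemma~\ref{lem:trees}, applied with a non-integer slightly less than $\beta_0$, the small edges can be covered by at most $(g(\beta_0)+\eps)m$ consistent sets. By~\eqref{eq:linear}, there are $O(m)$ critical edges. As long as at least $\eps m$ of them are uncovered, one of the at most $mn$ classes contains at least $\eps\eta\sqrt m/n$ uncovered critical edges, and this quantity tends to infinity. So $o(m)$ classes and at most $\eps m$ single edges cover the critical edges. Including the ordinary edges, we obtain $h(\cH)\leq(g(\beta_0)+4\eps)m$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
We may assume that $m$ is large. The lower bound follows from Lemma~\ref{lem:lower}. If $n>m^{1/40}$, then $f(m,n)\leq f(m,m)=O(m)$ suffices. Otherwise, let $\beta\coloneqq\log m/\log n$ and apply~\eqref{eq:tiny} and~\eqref{eq:big} with $j=k=\lfloor\beta/2\rfloor$. By Proposition~\ref{prop:dual} and~\eqref{eq:hq}, we obtain $f(m,n)=O(m/\beta)$.
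\end{proof}

\section{Probabilistic tools}\label{sec:tools}

Besides the Chernoff bounds, we use two concentration inequalities. Let $Z$ be a function of $N$ independent variables, each of which affects $Z$ by at most $a$. The \textit{bounded differences inequality} (see~\cite{M89}) states that $\Prob{|Z-\Expect Z|\geq x}\leq2\exp(-x^2/(2a^2N))$. The same holds for a function of a uniformly random permutation of $[N]$ that each transposition changes by at most $a$. \textit{Freedman's inequality}~\cite{F75} concerns a martingale whose increments have absolute value at most $a$ and whose conditional variances sum to at most $b$. It states that the martingale ever exceeds its initial value by $x$ with probability at most $\exp(-x^2/(2b+2ax))$.

Hypergraphs in this section may have repeated edges. The \textit{codegree} of two distinct vertices is the number of edges containing both.

\begin{theorem}[Pippenger and Spencer~\cite{PS89}, Kahn~\cite{K96}]\label{thm:ps}
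For every $k,\eps>0$, there exists $\tau>0$ such that the following holds for all sufficiently large $D$. A hypergraph with edges of size at most $k$, degrees at most $D$, and codegrees at most $\tau D$ has chromatic index at most $(1+\eps)D$.
\end{theorem}

\begin{corollary}\label{cor:round}
For every $k,\eps>0$, there exists $\tau>0$ such that the following holds. Let $y$ be a nonnegative weighting of a hypergraph with edge sizes in $[1,k]$. Suppose that $\sum_{e\ni v}y(e)\leq1$ for every vertex $v$ and $\sum_{e\ni u,v}y(e)\leq\tau$ for all $u\neq v$. Then there is a random matching that contains each edge $e$ with probability at least $(1-\eps)y(e)$.
\end{corollary}
\begin{proof}
Take $\lceil Dy(e)\rceil$ copies of each edge $e$, where $D$ is very large. Apply Theorem~\ref{thm:ps} with $\eps/2$ in place of $\eps$, and choose a color uniformly at random.
\end{proof}

The next lemma turns random sets into a cover, by the standard method of exponential potentials. We write $w(Y)\coloneqq\sum_{x\in Y}w(x)$.

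\begin{lemma}\label{lem:cover}
Let $\cF$ be a family of subsets of a finite set $X$, let $q>0$, and let $0<\sigma<1$. Let $\cW$ be a nonempty set of at most $m^2$ nonnegative functions on $X$. Suppose that
\begin{enumerate}[(i)]
\item $w(X)\leq1$ and $w(F)\leq\sigma/\log^3m$ for all $w\in\cW$ and $F\in\cF$, and
\item whenever $Y\subseteq X$ and $s\coloneqq\max_{w\in\cW}w(Y)\geq\sigma$, there is a random $F\in\cF$ with $\Prob{x\in F}\geq1/(sq)$ for every $x\in Y$.
\end{enumerate}
Then at most $(1+o(1))q$ members of $\cF$ cover all of $X$ except for a set $Y$ with $\max_{w\in\cW}w(Y)\leq\sigma$. Here $o(1)$ depends only on $m$.
\end{lemma}
\begin{proof}
Let $\kappa\coloneqq\sigma^{-1}\log^2m$ and $\Phi(Y)\coloneqq\sum_{w\in\cW}e^{\kappa w(Y)}$. Let $Y$ be the set not yet covered, suppose that $s>\sigma$, and take $F$ as in (ii). The functions with $w(Y)<(1-3/\log m)s$ contribute at most $m^2\cdot m^{-3}e^{\kappa s}\leq\Phi(Y)/m$ to $\Phi(Y)$. For every other $w$, since $\kappa w(F)\leq1/\log m$, we have
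\[
 \Expect{e^{-\kappa w(F\cap Y)}}\leq1-(1-o(1))\kappa\,\Expect{w(F\cap Y)}\leq1-(1-o(1))\kappa/q.
\]
Hence removing some $F\in\cF$ from $Y$ decreases $\log\Phi$ by at least $(1-o(1))\kappa/q$. Since $0\leq\log\Phi\leq\kappa+2\log m$, this can happen at most $(1+o(1))q$ times.
\end{proof}

\section{Proof of Lemma~\ref{lem:stars}}\label{sec:stars}

We may assume that $\eps$ is small, and it suffices to use at most $(1+20\eps)m$ colors. Let $k\coloneqq\max\{K,t+1\}$ and $\sigma\coloneqq\eps/k$. For a bundle $b$ at $v$, let $N(b)\coloneqq\{u:uv\in b\}$. Bundles at different points are regarded as distinct. Let $d(u)$ be the number of $2$-edges at $u$, which is also the number of bundles $b$ with $u\in N(b)$. For $u\neq u'$, let $c(u,u')$ be the number of bundles $b$ with $u,u'\in N(b)$. Note that
\begin{equation}\label{eq:csum}
 \sum_{u'\neq u}c(u,u')\leq tm.
\end{equation}

\subsection{The auction and the stars}

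In the \textit{auction}, we make the following choices independently.
\begin{itemize}
\item Each bundle is \textit{active} with probability $1/m$.
\item Each bundle $b$ has a \textit{bid} for each $u\in N(b)$, uniform in $[0,1]$.
\item Each point $u$ with $d(u)\geq1$ has a \textit{reserve price} in $[0,1]$, with distribution function
\[
 x\mapsto x\Big(1-\frac{1-x}{m}\Big)^{-(d(u)-1)}.
\]
\end{itemize}
This is a distribution function, since its values at $0$ and $1$ are $0$ and $1$, and its logarithmic derivative is $1/x-(d(u)-1)/(m-1+x)>0$.

For $u\in N(b)$, let $X_{b,u}$ be the maximum of the reserve price of $u$ and the bids for $u$ of the active bundles other than $b$. The reserve prices were chosen so that $X_{b,u}$ is uniform in $[0,1]$. We say that $b$ \textit{wins} $u$ if $b$ is active and its bid for $u$ exceeds $X_{b,u}$. Let $W_b$ be the set of points won by $b$. The sets $W_b$ are pairwise disjoint.

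We now assign each $2$-edge to one of its two bundles. For each bundle $b$, take a copy $(X'_{b,u})_{u\in N(b)}$ of the random vector $(X_{b,u})_{u\in N(b)}$, independently for different bundles. If $uv$ lies in the bundle $b$ at $v$ and in the bundle $b'$ at $u$, assign it to $b$ if $X'_{b',v}>X'_{b,u}$, and to $b'$ otherwise. Let $L_b$ be the set of $u\in N(b)$ for which $uv$ is assigned to $b$.

For fixed $b$, the opposing values $X'_{b',v}$ come from distinct bundles. They are therefore independent and uniform, and independent of the vector for $b$, just as the bids of $b$ are. Thus
\begin{equation}\label{eq:law}
 L_b\text{ has the distribution of }W_b\text{ conditioned on $b$ being active.}
\end{equation}
Also $\Prob{u\in L_b}=1/2$ for each $u\in N(b)$.

An \textit{item} is either an edge of $\cH$ of size at least three, or a star $\{v\}\cup L_b$, where $b$ is a bundle at $v$ with $L_b\neq\emptyset$. A star represents the edges assigned to its bundle, so every edge of $\cH$ is represented by exactly one item. Each item has at most $k$ points, each point lies in at most $m$ items, and distinct points $u,u'$ lie together in at most $c(u,u')+1$ items. We will color the items properly.

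\subsection{Clusters}

Let $J\coloneqq\lceil k^2/\eps\rceil$. We define graphs $\Gamma_0\subseteq\dots\subseteq\Gamma_{J+1}$ on $[m]$ and constants $\Delta_i,\delta_i,\theta_i$, such that $\Gamma_i$ has maximum degree at most $\Delta_i$. Let $\Gamma_0$ have no edges. Given $\Gamma_i$, an \textit{$i$-set} is a nonempty set of at most $k$ points that induces a connected subgraph of $\Gamma_i$. Choose $\delta_i>0$, depending only on $\eps,k,\Delta_i$, so that each $i$-set meets at most $\eps/\delta_i$ of the $i$-sets. Then choose $\theta_{i+1}>0$ sufficiently small in terms of all the constants chosen so far.

Let $B_i(u)$ be the ball of radius $k$ about $u$ in $\Gamma_i$. Join distinct points $u,u'$ in $\Gamma_{i+1}$ if some $x\in B_i(u)$ and $x'\in B_i(u')$ satisfy $x=x'$ or $c(x,x')\geq\theta_{i+1}m$. By~\eqref{eq:csum}, we can choose $\Delta_{i+1}$ independently of $m$. These graphs are not random.

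The \textit{$i$-clusters} of an item $e$ are the vertex sets of the components of $\Gamma_i[e]$. Let $a_i(S)$ be the number of items that have $S$ as an $i$-cluster. Let $\cP_i$ be the random partition of $[m]$, determined by the auction, whose parts are the components of the graphs $\Gamma_i[W_b]$ and the single points that no bundle wins.

\begin{proposition}\label{prop:assignment}
The $2$-edges can be assigned so that every point $u$ lies in at most $d(u)/2+o(m)$ of the sets $L_b$, and so that for every $i<J$ and every $i$-set $S$,
\begin{equation}\label{eq:count}
 a_i(S)\leq m\,\Prob{S\in\cP_i}+o(m).
\end{equation}
\end{proposition}
\begin{proof}
For $|S|\geq2$, let $a'_i(S)$ be the number of bundles $b$ for which $S$ is a component of $\Gamma_i[L_b]$. By~\eqref{eq:law} and the disjointness of the sets $W_b$, we have $\Expect{a'_i(S)}=m\Prob{S\in\cP_i}$. Each of the quantities $a'_i(S)$ and $|\{b:u\in L_b\}|$ depends on $O(m)$ of the independent vectors, and each vector affects it by at most $t+1$. There are $O(m)$ such quantities. By the bounded differences inequality, we can fix an outcome in which all of them are within $m^{2/3}$ of their means.

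Suppose that $|S|\geq2$. If an item is counted by $a_i(S)$ but not by $a'_i(S)$, then it represents an edge of $\cH$ containing two points of $S$. By linearity there are at most $k^2$ such items, which gives~\eqref{eq:count}. For a single point $u$, summing over $i$-sets gives
\[
 a_i(\{u\})\leq m-\sum_{S\ni u,\ |S|\geq2}a'_i(S)=m\,\Prob{\{u\}\in\cP_i}+o(m).\qedhere
\]
\end{proof}

From now on the items are fixed as in Proposition~\ref{prop:assignment}. For $0\leq i<J$, run a new auction, and \textit{mark} each $i$-set independently with probability $\delta_i$. Let $M_i$ consist of the $i$-sets that are marked or belong to $\cP_i$, and that meet no other marked set. The members of $M_i$ are pairwise disjoint. By the choice of $\delta_i$ and~\eqref{eq:count},
\begin{equation}\label{eq:p}
 p_i(S)\coloneqq\Prob{S\in M_i}\geq(1-\eps)\max\{\delta_i,\Prob{S\in\cP_i}\}\quad\text{and}\quad a_i(S)\leq(1+2\eps)mp_i(S).
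\end{equation}

For the rest of this section, constants implied by $O_i(\cdot)$ depend only on $\eps,k,\Delta_i,\delta_i$. In particular, they do not depend on $\theta_{i+1}$. Call two $i$-sets \textit{distant} if they are disjoint and no edge of $\Gamma_{i+1}$ joins them. We claim that if $S_1,\dots,S_r$ are pairwise distant and $r\leq2k$, then
\begin{equation}\label{eq:indep}
 \Prob{S_1,\dots,S_r\in M_i}=(1+O_i(\theta_{i+1}))\prod_{a=1}^rp_i(S_a).
\end{equation}
Indeed, let $B_a\coloneqq\bigcup_{u\in S_a}B_i(u)$. The event $S_a\in M_i$ is determined by the marks of subsets of $B_a$, the bids and reserve prices for points of $B_a$, and the activity of the bundles $b$ for which $N(b)$ meets $B_a$. The sets $B_a$ are pairwise disjoint, and $N(b)$ meets two of them for only $O_i(\theta_{i+1}m)$ bundles $b$. With probability $1-O_i(\theta_{i+1})$ none of these bundles is active, and conditional on this the $r$ events are independent. Since $p_i(S_a)\geq\delta_i/2$, this proves~\eqref{eq:indep}.

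\subsection{Coloring the items}

We apply Lemma~\ref{lem:cover}, where $X$ is the set of items and $\cF$ is the family of matchings of items. For each $i<J$ and each $i$-set $S$, let $w_{i,S}(e)\coloneqq1/((1+2\eps)mp_i(S))$ if $S$ is an $i$-cluster of $e$, and let $w_{i,S}(e)\coloneqq0$ otherwise. There are $O(m)$ of these functions, and condition (i) holds by~\eqref{eq:p}. Let $Y$ and $s\geq\sigma$ be as in condition (ii).

An item is \textit{$i$-regular} if none of its pairs of points is an edge of $\Gamma_{i+2}$ but not of $\Gamma_i$. Each pair rules out at most two values of $i$, so each item is $i$-regular for all but at most $k^2\leq\eps J$ values of $i$.

Fix $i<J$, and let $Y_i$ be the set of $i$-regular items in $Y$. The $i$-clusters of each $e\in Y_i$ are pairwise distant. Moreover,
\begin{equation}\label{eq:codeg}
 \text{two points in different $i$-clusters of an item of $Y_i$ lie together in at most $\theta_{i+2}m+1$ items.}
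\end{equation}
Let $Q\coloneqq(1+4\eps)sm$. For $e\in Y_i$, define the random weight
\[
 y(e)\coloneqq\frac1Q\prod_{S}\frac{\mathbf 1[S\in M_i]}{p_i(S)},
\]
where the product is over the $i$-clusters of $e$. Then $y(e)=O_i(1/m)$, and $\Expect{y(e)}=(1+O_i(\theta_{i+1}))/Q$ by~\eqref{eq:indep}. Let $Z_S$ be the sum of $y(e)$ over the items $e\in Y_i$ that have $S$ as an $i$-cluster. By~\eqref{eq:indep} and $w_{i,S}(Y)\leq s$,
\[
 \Expect{Z_S\mid S\in M_i}\leq(1+O_i(\theta_{i+1}))\frac{1+2\eps}{1+4\eps}\leq1-\eps.
\]

To bound the variance, consider two items $e,e'$ in this sum. Their clusters, with $S$ listed once, are pairwise distant unless some point of $e'\setminus S$ is equal or $\Gamma_{i+1}$-adjacent to a point of $e\setminus S$. By~\eqref{eq:codeg}, for each $e$ the number of such exceptional $e'$ is at most
\[
 k(\Delta_{i+1}+1)(\theta_{i+2}m+1)\leq\theta_{i+1}m.
\]
For all other pairs, \eqref{eq:indep} shows that the covariance of $y(e)$ and $y(e')$ given $S\in M_i$ is $O_i(\theta_{i+1}/m^2)$. The sum has at most $m$ terms, so its conditional variance is $O_i(\theta_{i+1})$. Since $Z_S=0$ when $S\notin M_i$, Chebyshev's inequality gives $\Prob{Z_S>1}=O_i(\theta_{i+1})$.

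Set $y'(e)\coloneqq0$ if $Z_S>1$ for some $i$-cluster $S$ of $e$, and $y'(e)\coloneqq y(e)$ otherwise. Then
\[
 \Expect{y'(e)}\geq\Expect{y(e)}-O_i(\theta_{i+1}/m)\geq(1-\eps)/Q.
\]
Regard each item of positive weight as the set of its $i$-clusters. This gives a weighted hypergraph with vertex set $M_i$. The total weight at each vertex is at most $1$, and by~\eqref{eq:codeg} the total weight at each pair of vertices is $O_i(\theta_{i+1})$. A matching in this hypergraph is a matching of items. Choosing $i$ uniformly at random, then choosing $M_i$, and then applying Corollary~\ref{cor:round}, we obtain a random matching that contains each $e\in Y$ with probability at least
\[
 (1-\eps)^3/Q\geq1/((1+9\eps)sm).
\]

By Lemma~\ref{lem:cover}, at most $(1+10\eps)m$ matchings cover all items except for a set $Y$ with $w_{0,\{u\}}(Y)\leq\sigma$ for every point $u$. All $0$-clusters are single points, so $Y$ has maximum degree at most $2\sigma m$. We color $Y$ greedily with at most $2k\sigma m+1\leq3\eps m$ new colors.

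Finally, give each edge of $\cH$ the color of its item. Property (i) of the lemma is immediate. By~\eqref{eq:linear}, a point $v$ lies in at most $(m-d(v))/2$ edges of size at least three. By Proposition~\ref{prop:assignment}, it lies in at most $b_v+d(v)/2+o(m)$ stars. This proves (ii).\qed

\section{Proof of Lemma~\ref{lem:trees}}\label{sec:trees}

Write $g\coloneqq g(\beta)$ and $\beta=j+\theta$, where $j\in\mathbb N$ and $0<\theta<1$. By~\eqref{eq:tiny}, we may assume that all edges have size greater than $j$. Splitting a class cannot decrease $h(\cH)$. So, after replacing $n$ by $2n$, we may also assume that each class has at most $3m/n$ edges.

Fix a small $\eps>0$. Then choose in turn a sufficiently small $\sigma>0$, a sufficiently large $r\in\mathbb N$, and a sufficiently small $\delta>0$. Implied constants in this section may depend on all of these and on $K$ and $\beta$.

For each point $v$, let $w_v(e)\coloneqq(1-\beta/|e|)/(gm)$ if $v\in e$, and let $w_v(e)\coloneqq0$ otherwise. Since $1-\beta/k\leq(k-1)g$, we have $w_v(\cH)\leq1$ by~\eqref{eq:linear}. Also $w_v(F)=O(1/n)$ for every consistent set $F$. Let $Y$ be a set of edges with $s\coloneqq\max_vw_v(Y)\geq\sigma$, and let $Q\coloneqq(1+4\eps)sgm$. We will find a random consistent set $F$ with
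\begin{equation}\label{eq:goal}
 \Prob{e\in F}\geq(1-2\eps)/Q\quad\text{for every }e\in Y.
\end{equation}
Lemma~\ref{lem:cover} then gives at most $(1+7\eps)gm$ consistent sets that leave at most $\sigma gm/(1-\beta/(j+1))$ edges uncovered at each point. These edges can be colored greedily with at most $\eps m$ colors. So it suffices to prove~\eqref{eq:goal}.

\subsection{Templates}

Let $\lambda\coloneqq\theta/(1-\theta)$. For $j<k\leq K$, the \textit{template} $\cT_k$ is a $k$-uniform hypertree with three kinds of vertices: \textit{joints} $1,\dots,r$, \textit{roots}, and \textit{private} vertices. Each root and each private vertex lies in just one edge. The edges are
\begin{itemize}
\item for each $i<r$, a \textit{spine edge} with the joints $i$ and $i+1$, with $j-1$ roots, and with $k-j-1$ private vertices, and
\item for each $i\leq r$, exactly $\lfloor i\lambda\rfloor-\lfloor(i-1)\lambda\rfloor$ \textit{legs}, each with the joint $i$, with $j$ roots, and with $k-j-1$ private vertices.
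\end{itemize}
Each template has $b\coloneqq r-1+\lfloor r\lambda\rfloor$ edges. Since $r\leq(1-\theta)b+2$, its number of non-roots is
\begin{equation}\label{eq:nonroots}
 r+b(k-j-1)\leq b(k-\beta)+2.
\end{equation}

Let $\operatorname{rt}(I)$ denote the number of roots in a set $I$ of template edges. If $I$ is connected and consists of $a$ spine edges and $a'$ legs, then it covers $a+1$ consecutive joints, so $a'\leq(a+1)\lambda+1$. Equivalently, $a'\leq(a+a')\theta+1$, and hence
\begin{equation}\label{eq:balanced}
 \operatorname{rt}(I)=(j-1)|I|+a'\leq(\beta-1)|I|+1.
\end{equation}

\subsection{Random trees}

Give each $k$-edge $e\in Y$ a \textit{role}, which consists of an edge $\alpha$ of $\cT_k$ and a bijection from $\alpha$ to $e$. Let $C$ be a class at a point $v$, let $z$ be a joint of $\cT_k$, and let $\alpha\ni z$ be a template edge. Let $E(C,z,\alpha)$ be the set of edges in $C\cap Y$ whose role uses $\alpha$ and maps $z$ to $v$. Let $C_k$ be the set of $k$-edges in $C\cap Y$, and let $d_k(v)$ be the number of $k$-edges of $Y$ at $v$.

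Choose the roles independently and uniformly at random. Since $m/n\geq\sqrt m$, the Chernoff bounds allow us to fix them so that
\[
 |E(C,z,\alpha)|\leq d(C,z)\coloneqq\Big\lceil\frac{|C_k|}{bk}+\frac{\delta m}{n}\Big\rceil
\]
for all $C,z,\alpha$, and so that each point $v$ plays a private vertex in at most $d_k(v)(k-j-1)/k+\delta m$ of the $k$-edges. Note that $d(C,z)=\Theta(m/n)$.

A \textit{node at $v$} is a triple $(C,z,i)$, where $C$ is a class at $v$, $z$ is a joint of one of the templates, and $i\in[d(C,z)]$. A \textit{start at $v$} is a node at $v$ or an edge in which $v$ plays a private vertex. By~\eqref{eq:nonroots}, the number of starts at $v$ is at most
\begin{equation}\label{eq:starts}
 \sum_{k=j+1}^K\Big(d_k(v)\frac{b(k-\beta)+2}{bk}+(r+1)\delta m+rn\Big)\leq(1+\eps)sgm.
\end{equation}

Independently for each $(C,z,\alpha)$, choose a uniformly random injection from $E(C,z,\alpha)$ to $[d(C,z)]$, and attach each edge to the corresponding node. This defines a bipartite graph between edges and nodes. It has a locally injective homomorphism to the forest of incidences between template edges and joints, so each of its components maps injectively. Thus the edges in a component \textit{fill} a connected set of edges of one template, each exactly once. We call the set of edges in a component a \textit{tree}. Let $x(T)$ be the probability that $T$ occurs as a tree, so that $\sum_{T\ni e}x(T)=1$ for every $e\in Y$.

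Let $\rho\coloneqq n/m$. We can reveal the tree containing a given edge or node by moving outward through the template. Each step examines a new injection, so it produces any prescribed edge with conditional probability $O(\rho)$. By linearity, we have the following.
\begin{enumerate}[(E)]
\item At each step, the new edge contains a prescribed point, other than the point through which it is reached, with conditional probability $O(\rho)$.
\end{enumerate}
A tree is \textit{proper} if it maps distinct template vertices to distinct points. By (E), the proper trees containing $e$ have total weight $1-O(\rho)$ under $x$. From now on, all trees are proper. Let $U(T)$ be the set of points that play non-roots in $T$. By~\eqref{eq:starts},
\begin{equation}\label{eq:treeload}
 \sum_{T:\,v\in U(T)}x(T)\leq(1+\eps)sgm.
\end{equation}

For $v\in U(T)$, let $\mathcal N(T,v)$ be the set of trees $T'$ with $v\in U(T')$ that share at least one further point with $T$. Let $c(T,T')$ be the number of template roots that $T$ and $T'$ map to the same point. This number is zero if they use different templates.

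\begin{proposition}\label{prop:near}
Uniformly in $T$ and $v\in U(T)$, we have $\sum_{T'\in\mathcal N(T,v)}x(T')n^{c(T,T')}=o(m)$.
\end{proposition}
\begin{proof}
We reveal $T'$ from one of the $O(m)$ starts at $v$. Only $O(1)$ starts are edges containing a further point of $T$. So (E) shows that the terms with $c(T,T')=0$ contribute $O(1+m\rho)=o(m)$.

In the other terms, $T$ and $T'$ use the same template. Let $I$ be the set of template edges that they fill with the same edge of $Y$. Let $I'$ be the set of other template edges containing a root that they map to the same point. By linearity, $c(T,T')=\operatorname{rt}(I)+|I'|$. Let $z$ be the template vertex played by $v$ in $T'$. There are $O(1)$ choices for $(I,I',z)$, so we fix one, with $I\cup I'\neq\emptyset$.

For each component of $I$ not containing $z$, define its \textit{parent} to be the last template edge before it on the path from $z$. A parent is not in $I$. It is not in $I'$ either, since otherwise the edges filling it in $T$ and $T'$ would share both a joint and a root, and so would be equal. Distinct components have distinct parents. Indeed, a common parent would be filled in both trees by edges sharing both joints, and so would lie in $I$.

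Each template edge that is in $I\cup I'$ or is a parent must be filled in $T'$ by an edge containing a prescribed point as in (E). Each such requirement contributes a factor $O(\rho)$ to the total weight of the possible $T'$. The only exception occurs when $z$ is a private vertex of that template edge. Then at most one start is possible, which gives the better factor $O(1/m)=O(\rho/n)$.

We claim that each component of $I$ contributes a factor $O(1/n)$ in addition to the factors $O(\rho)$ for its own edges. If it does not contain $z$, this comes from its parent, since $\rho\leq1/n$. If it contains $z$ as a private vertex, this comes from the exception just described. If it contains $z$ as a joint, then the class of the starting node is prescribed, so only $O(m/n)$ starts are possible.

Writing $I_1,\dots,I_a$ for the components of $I$ and using~\eqref{eq:balanced}, we see that the contribution of $(I,I',z)$ is at most
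\[
 O(m)\,(\rho n)^{|I'|}\prod_{i=1}^a\rho^{|I_i|}n^{\operatorname{rt}(I_i)-1}\leq O(m)\Big(\frac{n^2}{m}\Big)^{|I'|}\Big(\frac{n^\beta}{m}\Big)^{|I|}=o(m).\qedhere
\]
\end{proof}

\subsection{A random consistent set}

Independently, let each point be \textit{pinned} with probability $\eps$ and \textit{free} otherwise. Each pinned point receives a uniformly random label in $[n]$ and a uniformly random root from among those of all the templates. A tree $T$ is \textit{available} if all points of $U(T)$ are free, and each point playing a root in $T$ is pinned and has received that root and the label of its edge in $T$. Let $\pi(T)$ be the probability that $T$ is available, and let
\[
 y(T)\coloneqq\frac{x(T)\mathbf 1[T\text{ is available}]}{\pi(T)Q},\qquad Z_v\coloneqq\sum_{T:\,v\in U(T)}y(T),\qquad Z_{T,v}\coloneqq\sum_{T'\in\mathcal N(T,v)}y(T').
\]
By~\eqref{eq:treeload},
\[
 \Expect{Z_v\mid v\text{ is free}}\leq\frac{1+\eps}{(1-\eps)(1+4\eps)}\leq1-\eps.
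\]
Two trees $T,T'$ are both available with probability $O(\pi(T)\pi(T')n^{c(T,T')})$. If they share only the point $v$, then these two events are independent given that $v$ is free. Proposition~\ref{prop:near} therefore gives
\[
 \operatorname{Var}[Z_v\mid v\text{ is free}]=o(1)\qquad\text{and}\qquad\Expect{Z_{T,v}\mid T\text{ is available}}=o(1).
\]
The distribution of $Z_v-Z_{T,v}$ given that $T$ is available equals its distribution given that $v$ is free. By Chebyshev's inequality for $Z_v$, it exceeds $1-\eps/2$ with probability $o(1)$.

Let $\tau<\eps/2$ be as in Corollary~\ref{cor:round} for edges of size at most $bK$. Call an available tree $T$ \textit{good} if $Z_v\leq1$ and $Z_{T,v}\leq\tau$ for all $v\in U(T)$. By the above and Markov's inequality, a tree is good with probability $1-o(1)$ given that it is available.

The sets $U(T)$ for good $T$, with weights $y(T)$, satisfy the hypotheses of Corollary~\ref{cor:round}. Let $F$ be the union of the trees in the resulting random matching. At a pinned point, all edges of $F$ have the label received by that point. A free point lies in at most one chosen tree, whose edges there belong to one class. Hence $F$ is consistent. Every edge contains a point playing a joint, so it lies in at most one chosen tree. Therefore
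\[
 \Prob{e\in F}\geq(1-\eps)(1-o(1))\sum_{T\ni e}\frac{x(T)}{Q}\geq\frac{1-2\eps}{Q},
\]
which is~\eqref{eq:goal}.\qed

\section{Proof of Lemma~\ref{lem:growing}}\label{sec:growing}

We first prove a substitute for Corollary~\ref{cor:round} that allows large edges. The process is a hypergraph version of the one in~\cite{BSVW}.

\begin{lemma}\label{lem:online}
For every $\gamma,\eps\in(0,1)$, the following holds for all sufficiently large $m$. Consider a sequence of at most $m^2$ nonempty edges on $[m]$, each of size at most $m^{\gamma/10}$, no two of which share more than one point. Let the weights $0\leq y(e)\leq m^{-\gamma}$ satisfy $\sum_{e\ni v}y(e)\leq1-\eps$ for every point $v$. Suppose that for every edge $e$, the earlier edges meeting $e$ have total weight at most $(\eps\gamma/40)\log m$. Then there is a random matching that contains each $e$ with probability at least $y(e)-m^{-3}$.
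\end{lemma}
\begin{proof}
Start with $R_v\coloneqq1$ for every point $v$, and process the edges in order. Accept $e$ with probability $P_e\coloneqq y(e)\prod_{v\in e}R_v$. If $e$ is accepted, set $R_v\coloneqq0$ for all $v\in e$. Otherwise, divide these $R_v$ by $1-P_e$. The accepted edges form a matching.

For $v\in e$, let $P_{e,v}\coloneqq y(e)\prod_{u\in e\setminus\{v\}}R_u$. We freeze $P_e$ and $P_{e,v}$ just before $e$ is processed. Each earlier step multiplies at most one factor of these products by a random variable of mean one, so they are martingales. Let $S_{e,v}$ be the sum of $P_{e',v}$ over the edges $e'\ni v$ up to and including $e$. Stop the process as soon as some $S_{e,v}$ exceeds its initial value by more than $m^{-\gamma/5}$.

Consider a time before we stop. Let $z_v$ be the total weight under $y$ of the processed edges at $v$. If $R_v\neq0$, then each processed edge $e'\ni v$ has decreased $1/R_v$ by exactly $P_{e',v}$. Hence
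\[
 1/R_v\geq1-z_v-m^{-\gamma/5}\geq\eps/2,\qquad\text{so}\qquad R_v\leq\exp\big((2/\eps)(z_v+m^{-\gamma/5})\big).
\]
Let $B\coloneqq m^{\gamma/10}$. It follows that $P_e,P_{e,v}\leq By(e)=o(1)$ for every unprocessed edge $e$. In particular, the process is well defined.

Processing an edge $e''$ changes $S_{e,v}$ only if $v\notin e''$. In this case $e''$ meets at most $B$ edges at $v$, so the affected terms of $S_{e,v}$ have sum $A\leq B^2m^{-\gamma}$. The increment has absolute value at most $A$ and conditional variance at most $2P_{e''}A^2$. Thus the conditional variances sum to at most
\[
 2B^4m^{-\gamma}\sum_{e'\ni v}y(e')\sum_{\substack{e''\text{ before }e'\\ e''\cap e'\neq\emptyset}}y(e'')\leq m^{-\gamma/2}.
\]
By Freedman's inequality, we stop with probability at most $m^3\exp(-m^{\gamma/10}/4)\leq m^{-3}$. The stopped martingale $P_e$ has mean $y(e)$ and never exceeds $1$. So $e$ is accepted with probability at least $y(e)-m^{-3}$.
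\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growing}\ref{grow:proper}]
We apply Lemma~\ref{lem:cover} to the family of matchings, with $\sigma\coloneqq1/\log m$ and $q\coloneqq640(m/k+m/\log m)$. For each point $v$, let $w_v(e)\coloneqq\mathbf 1[v\in e](|e|-1)/m$. Condition (i) holds by~\eqref{eq:linear} and the bound on the edge sizes.

Given $Y$ and $s$ as in condition (ii), order $Y$ by decreasing size. Each point lies in at most $2sm/k$ edges of $Y$, and each edge $e$ meets at most $|e|sm/(|e|-1)\leq2sm$ earlier edges. So Lemma~\ref{lem:online} applies with $\gamma=\eps=1/2$ and $y(e)\coloneqq2/(sq)$, and it verifies condition (ii). By the same count, the edges left uncovered can be colored greedily with at most $2\sigma m+1$ colors.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:growing}\ref{grow:roots}]
Let $j\coloneqq\lfloor(1-\eps)\beta\rfloor$ and $K\coloneqq\beta/\eps$. Then $K=o(\log m)$ and $n^j=m^{1-\eps+o(1)}$. By~\eqref{eq:tiny}, the edges of size at most $j$ need only $o(m/\beta)$ consistent sets, so we discard them.

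We apply Lemma~\ref{lem:cover} to the family of consistent sets of maximum degree at most $\sqrt m$, with $\sigma\coloneqq\log^{-4}m$ and
\[
 w_v(e)\coloneqq\mathbf 1[v\in e]\frac{1-j/|e|}{g(j)m}.
\]
Condition (i) holds by~\eqref{eq:linear} and the definition of $g$. Given $Y$ and $s$ as in condition (ii), let $Q\coloneqq(1+4\eps)sg(j)m$.

Independently, let each point be pinned to a uniformly random label with probability $\eps$ and be free otherwise, and let each edge choose a uniformly random set of $j$ of its points as roots. An edge $e\in Y$ is \textit{available} if each root $v$ is pinned to $\ell(v,e)$ and its other points are free. This has probability
\[
 \pi(e)\coloneqq(\eps/n)^j(1-\eps)^{|e|-j}=m^{-1+\eps+o(1)}.
\]
Let $y(e)\coloneqq\mathbf 1[e\text{ is available}]/(\pi(e)Q)$, so that $y(e)\leq m^{-\eps/2}$.

Condition on the random choice at a point $v$. By linearity, the edges at $v$ are then available independently. If $v$ is free, then $\sum_{e\ni v}y(e)$ has mean
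\[
 \sum_{e\in Y,\ e\ni v}\frac{1-j/|e|}{(1-\eps)Q}\leq\frac1{(1-\eps)(1+4\eps)}\leq1-2\eps.
\]
If $v$ is pinned, then the expected number of available edges at $v$ is at most $m^{2\eps}$. By the Chernoff bounds, with probability at least $1-m^{-5}$, every free point has total weight at most $1-\eps$ and every pinned point lies in at most $\sqrt m$ available edges.

If this event fails, let $F\coloneqq\emptyset$. Otherwise, apply Lemma~\ref{lem:online} with $\gamma=\eps/2$ to the sets of non-roots of the available edges, in any order. Its last hypothesis holds because $K=o(\log m)$. Let $F$ be the set of edges chosen. Then $F$ is consistent and has maximum degree at most $\sqrt m$, and $\Prob{e\in F}\geq(1-o(1))/Q$ for every $e\in Y$.

Lemma~\ref{lem:cover} now gives at most $(1+4\eps+o(1))g(j)m$ consistent sets that leave at most $\sigma Km$ edges uncovered at each point. These edges can be colored greedily with at most $\sigma K^2m+1=o(m/\beta)$ colors. Since $g(j)=(1+o(1))/(4(1-\eps)\beta)$, the result follows.
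\end{proof}

\section{Proof of Lemma~\ref{lem:lower}}\label{sec:lower}

By Proposition~\ref{prop:dual} and~\eqref{eq:hq}, it suffices to construct systems $\cH$ for which $q(\cH)$ or $h(\cH)$ is large.

\begin{proof}[Proof of Lemma~\ref{lem:lower}\ref{low:large}]
Take a prime $p\leq\sqrt m-1$ with $p=(1-o(1))\sqrt m$. A projective plane of order $p$ has at most $m$ points, and we can give the $p+1\leq n$ lines at each point distinct labels. No two lines form a consistent set, so $f(m,n)\geq p^2=m-o(m)$.

It remains to prove that $f(m,n)\geq n+m/2-o(m)$ when $n\geq m/2$. Fix $\eps>0$ and let $t\coloneqq\lfloor m/\log m\rfloor$. Let $\cH$ be the complete graph on $[m]$, with labels chosen independently and uniformly from $[t]$. Given a set $U$ of $u\geq2$ points and a map $U\to[t]$, each edge inside $U$ agrees with the map independently with probability $t^{-2}$. The probability that at least $(1+\eps)u$ of them agree is at most $(2u/t^2)^{(1+\eps)u}$. Summing over all sets and maps gives at most
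\[
 \sum_{u=2}^m\Big(\frac{emt}{u}\Big)^u\Big(\frac{2u}{t^2}\Big)^{(1+\eps)u}\leq\sum_{u\geq2}\Big(\frac{2em}{t}\Big(\frac{2m}{t^2}\Big)^{\eps}\Big)^u=o(1).
\]
So we can fix the labels such that every consistent set covering $u$ points has at most $(1+\eps)u$ edges.

In a coloring attaining $q(\cH)$, there are then at least $\binom m2/(1+\eps)$ pairs consisting of a point and a color it sees. Hence some point $v$ sees at least $(m-1)/(2+2\eps)$ colors. Since $n_v\leq t$, we have
\[
 q(\cH)\geq n-t+\frac{m-1}{2+2\eps},
\]
and the result follows as $\eps$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}\ref{low:small}]
Let $\beta\coloneqq\log m/\log n\geq2$ and $k\coloneqq\lfloor2\beta\rfloor=O(\log m)$. There is a linear $k$-uniform hypergraph $\cH$ on $[m]$ with $M=(1-o(1))m^2/(k(k-1))$ edges. For bounded $k$, this is a theorem of Erd\H os and Hanani~\cite{EH63}. For $k\to\infty$, take a prime $p\leq m/k$ with $p=(1-o(1))m/k$, and use the $p^2$ subsets $\{(i,ai+b):i\in[k]\}$ of $[k]\times\mathbb F_p$, where $a,b\in\mathbb F_p$.

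Choose the labels independently and uniformly from $[n]$, and let $t\coloneqq\lceil m/(k-\beta)\rceil$. Then $M/t\leq g(\beta)m\leq m/6$. The probability that at least $t$ edges agree with a given map $[m]\to[n]$ is therefore at most
\[
 \Big(\frac{eM}{tn^k}\Big)^t<\Big(\frac{m}{n^k}\Big)^t=n^{-(k-\beta)t}\leq n^{-m}.
\]
There are $n^m$ maps, so for some choice of labels every consistent set has at most $t-1<m/(k-\beta)$ edges. Thus $h(\cH)\geq M(k-\beta)/m=(1-o(1))g(\beta)m$.
\end{proof}

\end{document}
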